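\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\fut}{Fut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\na}{\mathrm{NA}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
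\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hd}{\hat\delta}

\title[Finitely many special test configurations]{Finitely Many Special Test Configurations for Log Fano Cone Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a log Fano cone singularity has one finite set of special test configurations which contains an optimal destabilization for every K-unstable Reeb field. In particular, the stability threshold, truncated at $1$, is the minimum of finitely many rational functions on the whole Reeb cone. This extends the characterization of K-semistability by Liu and Wu to every level of instability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
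\tableofcontents

\section{Introduction}

By the theorem of Li and Xu \cite{LX14}, K-stability of a log Fano pair can be tested on special test configurations. There is also a quantitative version: for a K-unstable pair, a special test configuration computes the stability threshold $\delta$ \cite{BLZ22, LXZ22}.

For a log Fano cone singularity $(X,B;\xi)$, K-stability was introduced by Collins and Sz\'ekelyhidi \cite{CS18}. Liu and Wu \cite[Theorem 1.2]{LW24} proved that K-semistability is equivalent to the nonnegativity of the non-Archimedean Mabuchi or Ding functional, to K-semistability for special test configurations, and to $\delta(X,B;\xi)\geq1$. Wang \cite{Wan25} then proved the analogue for K-polystability and reduced uniform K-stability. The existence and finite generation of valuations computing $\delta(X,B;\xi)$ are studied in \cite{Hua22, Wan25, Kim26}.

These results treat one Reeb field at a time. A given cone is K-semistable along at most one ray of its Reeb cone, and it may have an unbounded collection of special degenerations, as the cone over $\mathbb P^2\times\mathbb P^1$ does. We prove that finitely many of them measure the instability of all Reeb fields exactly.

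For a normal test configuration $\cX$ with associated norm $\chi$, put
\[
\|\cX\|_\xi=E^{\na}(\cX;\xi)-A(\xi)\inf_{\alpha\ne0,\ 0\neq f\in R_\alpha}\frac{\chi(f)}{\la\xi,\alpha\ra}\ \geq0 .
\]
Here $X=\Spec\bigoplus_\alpha R_\alpha$, and $\fut$, $E^{\na}$, $M^{\na}$, $D^{\na}$ and $\delta$ are normalized as in \cite{LW24}. For special $\cX$ and rational $\xi$, this is the minimum norm.

\begin{thm}\label{thm-main}
Let $(X,B,\TT)$ be a log Fano cone singularity. There are finitely many special test configurations $\cX_1,\dots,\cX_p$ such that, for every Reeb field $\xi$ and every $t\in[0,1]$, the following are equivalent:
\begin{enumerate}
\item $\fut(\cX;\xi)\geq(t-1)\|\cX\|_\xi$ for all normal test configurations $\cX$;
\item $M^{\na}(\cX;\xi)\geq(t-1)\|\cX\|_\xi$ for all normal test configurations $\cX$;
\item $D^{\na}(\cX;\xi)\geq(t-1)\|\cX\|_\xi$ for all normal test configurations $\cX$;
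\item $\fut(\cX_k;\xi)\geq(t-1)\|\cX_k\|_\xi$ for $k=1,\dots,p$;
\item $\delta(X,B;\xi)\geq t$.
\end{enumerate}
\end{thm}

The case $t=1$ gives \cite[Theorem 1.2]{LW24}. The new content lies in the range $t<1$, with a list that depends on neither $\xi$ nor $t$. Whenever $(X,B;\xi)$ is K-unstable, the infimum of $\fut(\cX;\xi)/\|\cX\|_\xi$ equals $\delta(X,B;\xi)-1$ and is attained on this list. If $\dim\TT\geq2$, then $\delta\leq1$ for all $\xi$, so $[0,1]$ is the full range of $t$.

We deduce Theorem \ref{thm-main} from its valuative form, which extends the toric formula \cite[Theorem 4.5]{LW24} to all log Fano cones. The normalization of $S$ is given in \eqref{eq-S}.

\begin{thm}\label{thm-delta}
There are finitely many $\TT$-invariant divisorial valuations $v_1,\dots,v_p$ centered on $X$, each inducing a special test configuration, such that for every Reeb field $\xi$,
\[
\min\{1,\delta(X,B;\xi)\}=\min_{1\leq k\leq p}\frac{A(v_k)}{S(v_k;\xi)}.
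\]
Each quotient on the right is a rational function of $\xi$ with rational coefficients.
\end{thm}

Thus the Reeb cone splits into finitely many semialgebraic chambers, on each of which one degeneration is optimal. Our proof gives no bound on $p$.

The main difficulty is at the boundary of the Reeb cone. There $\delta$ tends to $0$, so the boundedness theorems that require a lower bound on $\delta$ say nothing about the optimal degenerations. A similar issue arises in wall crossing for log Fano pairs, where the chamber decomposition of \cite{LZ24} assumes a lower bound on the volume. Our key step needs no such assumption.

\begin{thm}\label{thm-limit}
Let $C$ be a simplicial cone of lc places of a $\TT$-invariant complement. Let $v_j\in C$ be rational points with $A(v_j)=1$, converging to $v$. If each $v_j$ computes $\min\{1,\delta(X,B;\xi_j)\}$ for some Reeb field $\xi_j$, then $v$ is special.
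\end{thm}

The growth rates of the $\xi_j$ determine a flag of faces of the weight cone, hence a tower of fibrations of $X$. We climb this tower by constructing bounded complements on generic fibers and lifting them to $X$. The lifting could fail if a valuation split in a certain finite extension of the base, and we exclude this with Koll\'ar's theory of crepant log structures \cite{Kol13}. Theorem \ref{thm-delta} then follows by degenerating $X$ along $v$ and using induction on $\dim X-\dim\TT$.

\subsection*{Organization}
Section \ref{sec-prelim} collects background. Section \ref{sec-fixed} treats a fixed Reeb field, by the methods of \cite{Xu20, BLX22, LXZ22, XZ25}. Section \ref{sec-bases} constructs the bases used to lift complements. Theorem \ref{thm-limit} is proved in Section \ref{sec-limit}, and Theorems \ref{thm-main} and \ref{thm-delta} in Section \ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

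We work over an algebraically closed field $\kk$ of characteristic zero. Throughout, $X=\Spec R$ is normal of dimension $n$, with a good action of a torus $\TT$ and cone point $o$. The $\QQ$-divisor $B$ is effective and $\TT$-invariant, and $(X,B)$ is klt. We write $M,N$ for the weight and coweight lattices, $\Omega\subset M_\RR$ for the cone spanned by the weights of $R$, and $\fm$ for the ideal of $o$. We fix a Reeb field $\xi_0\in N$ and put $|\alpha|=\la\xi_0,\alpha\ra$.

\subsection{Valuations and norms}
A \emph{homogeneous} element is a nonzero element of some $R_\alpha$. A \emph{norm} is a $\TT$-invariant multiplicative filtration, viewed as a function $\chi$ on homogeneous elements, with $\chi(f)=O(|\alpha|)$ for $f\in R_\alpha$. Invariant quasi-monomial valuations are norms. So is each $\eta\in N_\RR$; these are the \emph{toric} valuations. We write twists additively, as $\chi+\eta$.

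Let $A=A_{(X,B)}$. There is $a\in M_\QQ$ with $A(v+\eta)=A(v)+\la\eta,a\ra$ \cite[Lemma 2.8]{LW24}. This formula extends $A$ to all invariant quasi-monomial valuations of $\kk(X)$. Let $\Val$ be the set of nontrivial ones with $v\geq0$, that is, centered on $X$. Put
\[
L(\chi)=\inf\{A(y): y\geq\chi,\ y\text{ invariant and quasi-monomial}\}.
\]
Then $L(\chi+\eta)=L(\chi)+A(\eta)$. For $\chi\geq0$ and $\fa_k(\chi)=\{\chi\geq k\}$, we have
\begin{equation}\label{eq-L}
L(\chi)=\lim_k k\cdot\lct(X,B;\fa_k(\chi))
\end{equation}
by \cite[Theorem 1.1]{Xu20}; see \cite[\S2]{Kim26} for the equivariant form.

Let $W_\alpha(\chi)$ be the sum of the jumping numbers of $\chi$ on $R_\alpha$, and set
\begin{equation}\label{eq-S}
S(\chi;\xi)=A(\xi)\lim_{\lambda\to\infty}\frac{\sum_{\la\xi,\alpha\ra\leq\lambda}W_\alpha(\chi)}{\sum_{\la\xi,\alpha\ra\leq\lambda}W_\alpha(\xi)}.
\end{equation}
This is $\frac{n+1}{n}A(\xi)$ times the invariant denoted by $S$ in \cite{LW24}. It is monotone and homogeneous in $\chi$, additive under twists, and unchanged by rescaling $\xi$. Also $S(\xi;\xi)=A(\xi)$.

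The limit exists and commutes with increasing limits of norms \cite{BC11}. It is continuous on simplicial cones of invariant quasi-monomial valuations \cite[Proposition 2.4]{BLX22}. These references apply to the projective cone when $\xi$ is rational. The general case, and continuity in $\xi$, follow by squeezing $\xi$ between rational Reeb fields, since for $\chi\geq 0$ the numerator in \eqref{eq-S} is monotone in $\xi$.

Every $v\in\Val$ is $v^\circ+\lambda\xi$ with $\lambda\geq0$ and $v^\circ(\fm)=0$. Hence
\begin{equation}\label{eq-delta}
\hd(\xi):=\inf_{v\in\Val}\frac{A(v)}{S(v;\xi)}=\min\{1,\delta(X,B;\xi)\},
\qquad L(\chi)\geq\hd(\xi)S(\chi;\xi)\ \text{ for }\chi\geq0 .
\end{equation}
A valuation attaining this infimum is a \emph{minimizer for $\xi$}.

\begin{lem}\label{lem-gain}
Let $y\geq v$ be invariant quasi-monomial valuations, and let $g$ be homogeneous of weight $u\neq0$. Then
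\[
S(y;\xi)-S(v;\xi)\geq\frac{A(\xi)}{n\la\xi,u\ra}\,(y(g)-v(g)).
\]
\end{lem}
\begin{proof}
Evaluate $y$ on a basis of $R_\alpha$ compatible with $v$ and with the flag $g^kR_{\alpha-ku}$. This gives $W_\alpha(y)-W_\alpha(v)\geq(y(g)-v(g))\sum_{k\geq1}\dim R_{\alpha-ku}$. Now sum over $\alpha$ and use $\sum_{\la\xi,\alpha\ra\leq\lambda}\dim R_\alpha\sim\vol(\xi)\lambda^n/n!$.
\end{proof}

\subsection{Complements}
A \emph{complement} is a $\QQ$-divisor $\Gamma\geq B$ such that $(X,\Gamma)$ is lc near $o$ and $o$ is an lc center. The invariant complements are the lc boundaries $B+\frac1m\dv(f)$ with $f\in R_{ma}$. Their lc places are $\TT$-invariant and stable under twists. Those centered on $X$ form finitely many simplicial cones on a log resolution, and $A$ is linear on each cone.

\begin{thm}[{\cite[Theorem 1.3]{LW24}, based on \cite{Bir19}}]\label{thm-comp}
If $q(K_X+B)\sim0$, there is a multiple $m$ of $q$, depending only on $n$ and $q$, such that every invariant Koll\'ar component is an lc place of a complement $B+\frac1m\dv(f)$ with $f\in R_{ma}$.
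\end{thm}

The proof in \cite{LW24} applies \cite[Theorem 3.24]{LW24} to the projective cone. It covers any invariant $B$, and toric Koll\'ar components as well. In particular such a complement always exists.

The next lemma is a standard use of the ACC; compare \cite[Lemma 3.2]{LXZ22}.

\begin{lem}\label{lem-gap}
Given $n$ and $q$, there is a rational $\gamma\in(0,1)$ with the following property. Let $x\in(U,\Delta)$ be a klt germ of dimension at most $n$. Let $D,\Theta\geq0$ be $\QQ$-Cartier, with $q\Delta$ and $qD$ integral. Suppose that $(U,\Delta+(1-\gamma)D+\Theta)$ is lc and that divisors $E_1,\dots,E_k$ have log discrepancy at most $\gamma$ for this pair. Then the $E_i$ are lc places of an lc pair $(U,\Delta+D+\Theta')$ with $\Theta'\geq0$.
\end{lem}
\begin{proof}
By \cite{BCHM10} there is a $\QQ$-factorial model $Y$, of Fano type over $U$, that extracts exactly the exceptional $E_i$. Let $\Lambda$ be the coefficientwise maximum of $\sum E_i$ and the strict transform of $\Delta+D$. The crepant boundary of the given pair on $Y$ is at least $(1-\gamma)\Lambda$.

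Run a $-(K_Y+\Lambda)$-MMP over $U$, ending with $Y'$. The given pair is crepant throughout, so $(Y',(1-\gamma)\Lambda')$ is lc. For small $\gamma$, the ACC for log canonical thresholds \cite{HMX14} shows that $(Y',\Lambda')$ is lc. Add a general member of the semiample $\QQ$-linear system of $-(K_{Y'}+\Lambda')$. By the negativity lemma, the crepant transform of the result on $Y$ is at least $\Lambda$. Push it forward to $U$.
\end{proof}

\begin{lem}\label{lem-move}
Let $\Gamma\geq B+c\dv(g_0)$ be a complement with $0<c<1$. Let $\fa=(g_0,\dots,g_l)$, and let $g$ be a general linear combination of the $g_i$. Then $\Gamma'=\Gamma-c\dv(g_0)+c\dv(g)$ is lc near $o$. Its lc places are the lc places $y$ of $\Gamma$ with $y(g_0)=y(\fa)$, and they satisfy $y(g)=y(\fa)$.
\end{lem}
\begin{proof}
As $g_0\in\fa$, the pair $(X,\Gamma-c\dv(g_0)+\fa^c)$ is lc with exactly these lc places. Apply Bertini's theorem on a log resolution.
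\end{proof}

\subsection{Special valuations}
We call $v\in\Val$ \emph{special} if $\gr_vR$ is finitely generated and the degeneration $(X_v=\Spec\gr_vR,B_v)$ is klt. This condition is unchanged by twisting. The pair $(X_v,B_v)$ is then a log Fano cone for the torus $\TT_v$ generated by $\TT$ and the new grading. We have $\dim\TT_v>\dim\TT$ unless $v$ is toric. The grading defines a coweight $\zeta_v\geq0$ of $\TT_v$, and by \cite[Lemma 2.58]{LX18},
\begin{equation}\label{eq-zeta}
A_{(X_v,B_v)}(\zeta_v+\eta)=A(v)+A(\eta)\quad(\eta\in N_\RR).
\end{equation}
Clearly $S(\zeta_v;\xi)=S(v;\xi)$.

If $v$ is also integer valued, its Rees algebra $\bigoplus_k\fa_k(v)t^{-k}$ defines a special test configuration $(\cX,\cB)$; see \cite[Lemma 2.21]{LWX21}. If $\omega$ generates $q(K_X+B)$, then $t^{-qA(v)}\omega\wedge(dt/t)^{q}$ generates $q(K_\cX+\cB+X_v)$. Hence $q(K_{X_v}+B_v)\sim0$. Moreover, the Gauss extension $\tilde y$ of an invariant valuation $y$, with $\tilde y(t)=1$, satisfies
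\begin{equation}\label{eq-gauss}
A_{(\cX,\cB+X_v)}(\tilde y)=A(y)-A(v)
\end{equation}
whenever it is centered on $\cX$.

\begin{thm}[{\cite[Theorem 4.1]{XZ25}}]\label{thm-XZ}
Let $(Y,E)$ be a log smooth model, and let $v\in\QM(Y,E)$ be centered at $o$ and an lc place of a complement $\Gamma$. Suppose that the strict transform of $\Gamma-B$ dominates an effective ample $\QQ$-divisor containing no stratum of $E$. Then $\gr_vR$ is finitely generated and $(X_v,B_v)$ is klt.
\end{thm}

In the next two lemmas, $C$ is a simplicial cone of lc places of an invariant complement.

\begin{lem}\label{lem-crit}
Let $v\in C$. Suppose that for every homogeneous $g$, the valuation $v+\xi_0$ is an lc place of a complement $\Gamma\geq B+c\dv(g)$ with $c>0$. Then $v$ is special.
\end{lem}
\begin{proof}
The valuation $v+\xi_0$ is monomial on an equivariant log resolution, which is the blowup of an invariant ideal $\fa$. Choose homogeneous generators $g_i$ of $\fa$, with $g_0$ of least value. Apply the hypothesis to $g_0$, and then Lemma \ref{lem-move}. The new complement contains a multiple of a general member of an ample free system, so Theorem \ref{thm-XZ} applies.
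\end{proof}

\begin{lem}[{compare \cite[Lemma 2.10]{LX18}}]\label{lem-hull}
Let $v\in C$ be special. There is a neighborhood $U$ of $v$ in the smallest rational subspace containing $v$ such that every $y\in U$ is special with the same degeneration. If $v$ is a minimizer for $\xi$, so is every $y\in U$.
\end{lem}
\begin{proof}
We may assume that $v$ is interior to $C$. For interior $y$, all the rings $\gr_yR$ embed in the graded ring of the corresponding stratum. Choose homogeneous $f_i$ whose initial forms generate $\gr_vR$. These initial forms are constant on a small $U$, so $\gr_vR\subset\gr_yR$. Equality holds because the Hilbert functions agree. The same argument applies to any fixed invariant ideal, in particular to the components of $B$.

Each $R_\alpha$ thus has a basis of monomials in the $f_i$ compatible with all $y\in U$. So $A-\hd(\xi)S(\cdot\,;\xi)$ is linear and nonnegative on $U$. If it vanishes at $v$, it vanishes on $U$.
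\end{proof}

\section{Minimizers for a fixed Reeb field}\label{sec-fixed}

We claim no novelty for the existence of minimizers; compare \cite{Hua22, Wan25, Kim26}. We need them to lie in cones that do not depend on $\xi$, so we give the argument.

\begin{lem}\label{lem-cones}
There are finitely many simplicial cones $C_1,\dots,C_h$ of lc places of invariant complements such that $\hd(\xi)=\inf_{0\ne v\in\bigcup C_i}A(v)/S(v;\xi)$ for all $\xi$.
\end{lem}
\begin{proof}
\emph{Step 1: rational special valuations compute the infimum in \eqref{eq-delta}.}
Any $y\in\Val$ is an increasing limit of norms $\chi$, each generated by finitely many homogeneous generators $f_i\in R_{\alpha_i}$ of $R$ with rational weights $\lambda_i\geq0$. For divisible $e$, the ideal $\fa=(f_i^{e/(\lambda_i+|\alpha_i|)})_i$ is $\fm$-primary. Its log canonical threshold is computed by a Koll\'ar component $E$ \cite[Proposition 2.10]{LX20}, which is invariant because $\fa$ is. Then $v=e\ord_E/\ord_E(\fa)-\xi_0$ satisfies $v\geq\chi$ and $A(v)\leq A(y)$. Now let $\chi$ increase to $y$.

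\emph{Step 2: reduction to finitely many complements.}
After rescaling, $v=\ord_E-b\xi_0$ with $b>0$. By Theorem \ref{thm-comp}, $E$ is an lc place of a complement in a fixed family of finite type. After stratification and \'etale base change, this family and the ideal $\fm$ have fiberwise log resolutions over finitely many smooth connected bases. Fix a point $s_0$ in each base. The $C_i$ will be the cones of lc places of the corresponding complements.

The divisor $E=E_{s_1}$ extends to a family of toroidal lc places $E_s$ centered at $o$, with $A(E_s)$ constant. Local volumes of toroidal divisors of log discrepancy less than $1$ are constant in klt families with a fiberwise log resolution \cite[Theorem 2.18]{Xu20}. Decreasing the complement slightly, we see that $\vol(\ord_{E_s})$ is constant.

Let $d_{k,\alpha}(s)$ be the codimension of $\{\ord_{E_s}\geq k\}$ in $R_\alpha$. By semicontinuity it is largest at a very general $s$, which exists after extending $\kk$. Its sum over $\alpha$ is $\vol(\ord_{E_s})k^n/n!+o(k^n)$. Therefore
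\begin{equation}\label{eq-const}
\sum_\alpha|d_{k,\alpha}(s_1)-d_{k,\alpha}(s_0)|=o(k^n).
\end{equation}
Since $W_\alpha=\sum_{k\geq1}(\dim R_\alpha-d_{k,\alpha})$, the valuation $v'=\ord_{E_{s_0}}-b\xi_0$ has the same $A$ and the same $S(\cdot\,;\xi)$ as $v$.

It remains to check that $v'\geq0$. As $v\geq0$, we have $d_{k,\alpha}(s_1)=0$ for $k\leq b|\alpha|$. Suppose $v'(f)<0$ with $f\in R_u$, and put $k=\lfloor bl|u|\rfloor$ for large $l$. For a small fixed $\varepsilon>0$ and $|\beta|\leq\varepsilon l$, every nonzero element of $f^lR_\beta$ has order less than $k$ along $E_{s_0}$. So the left side of \eqref{eq-const} is at least $\sum_{|\beta|\leq\varepsilon l}\dim R_\beta$, which has order $k^n$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-fixed}
A minimizer that is an lc place of an invariant complement is special. Every Reeb field has a rational special minimizer in $\bigcup C_i$.
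\end{prop}
\begin{proof}
By Lemma \ref{lem-cones} and continuity there is a minimizer in $\bigcup C_i$. In view of Lemma \ref{lem-hull}, it suffices to prove the first assertion.

Let $v$ be such a minimizer, put $\tilde v=v+\xi_0$, and let $g$ be homogeneous. By Lemma \ref{lem-gain} there is a rational $c>0$ with $A(y)-A(v)\geq c(y(g)-v(g))$ for all $y\geq v$. We may assume that $B'=B+c\dv(g)$ is klt. Write $A'=A_{(X,B')}$ and $c_k=\lct(X,B';\fa_k(\tilde v))$. By \eqref{eq-L}, $kc_k\to A'(\tilde v)$.

Regard $\tilde v$ as an interior point of a cone on a log resolution of $(X,B')$. By Diophantine approximation \cite[Lemma 2.7]{LX18}, for any $\varepsilon>0$ it is a positive combination of lattice points $y_i$ with $\|y_i-q_i\tilde v\|<\varepsilon$ for some $q_i\geq1$. Then $y_i\geq(q_i-O(\varepsilon))\tilde v$ and $A'(y_i)\leq q_iA'(\tilde v)+O(\varepsilon)$. So for $k\gg0$, each $y_i$ has log discrepancy $O(\varepsilon)$ for the lc pair $(X,B'+\fa_k(\tilde v)^{c_k})$.

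Lemma \ref{lem-gap} with $D=0$ gives a complement $\Gamma\geq B'$ having all $y_i$ as lc places. Since $A_{(X,\Gamma)}$ is convex and nonnegative on the cone, $\tilde v$ is an lc place too. Lemma \ref{lem-crit} applies.
\end{proof}

\begin{lem}\label{lem-deg}
Let $v$ be special, and let $\hd_v$ be the threshold \eqref{eq-delta} of $(X_v,B_v,\TT_v)$.
\begin{enumerate}
\item If $y\in\Val$ and $y\geq\theta v$ with $\theta\geq0$, then
\[
A(y)-\theta A(v)\geq\hd_v(\xi)\,(S(y;\xi)-\theta S(v;\xi)).
\]
\item If $w$ is a special valuation on $X_v$, there are $\tau>0$ and $v_\tau\in\Val$ with $A(v_\tau)=A(v)+\tau A(w)$ and $S(v_\tau;\xi)=S(v;\xi)+\tau S(w;\xi)$ for all $\xi$.
\item If $v$ is a minimizer for $\xi$, then $\hd_v(\xi)=\hd(\xi)$, and $\zeta_v$ is a minimizer on $X_v$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\chi$ be the norm on $\gr_vR$ with $\fa_\lambda(\chi)=\ini_v\fa_\lambda(y)$. Then $\chi\geq\theta\zeta_v$ and $S(\chi;\xi)=S(y;\xi)$. By the proof of Lemma \ref{lem-hull}, each $\ini_v\fa_k(y)$ is the limit of $\fa_k(y)$ under a special test configuration. Semicontinuity of the log canonical threshold and \eqref{eq-L} give $L(\chi)\leq A(y)$. Apply \eqref{eq-delta} to $\chi-\theta\zeta_v$.

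(2) Choose homogeneous $f_i\in R$ whose iterated initial forms generate $\gr_w\gr_vR$. Let $I$ be their ideal of relations, and let $\mathbf v,\mathbf w$ be the two weight vectors. For small $\tau>0$ we have $\ini_{\mathbf v+\tau\mathbf w}I=\ini_{\mathbf w}\ini_{\mathbf v}I$, and likewise for the components of $B$. This ideal is prime. So $\mathbf v+\tau\mathbf w$ defines a special valuation $v_\tau\geq0$ with degeneration $(X_v)_w$ and coweight $\zeta_v+\tau\zeta_w$. Now use \eqref{eq-zeta}.

(3) By (2), $A(w)\geq\hd(\xi)S(w;\xi)$ for all special $w$. So $\hd_v(\xi)\geq\hd(\xi)$ by Proposition \ref{prop-fixed}, and $\zeta_v$ gives equality.
\end{proof}

\section{Valuation bases over a face}\label{sec-bases}

\subsection{A criterion for valuation bases}
Let $K\subset K'$ be finitely generated fields over $\kk$, and let $\nu$ be a valuation of $K'/\kk$ of any rank. We write $\kappa(\cdot)$ for residue fields. A \emph{valuation basis} of a $K$-subspace of $K'$ is a basis $f_i$ with $\nu(\sum h_if_i)=\min_i\nu(h_if_i)$ for all $h_i\in K$.

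We say that $\nu$ is \emph{nonsplit over $K$} if the following holds for every coarsening $\nu'$ of $\nu$, including the trivial one: the valuation induced by $\nu$ on $\kappa(\nu'|_K)$ has only one extension to the algebraic closure of $\kappa(\nu'|_K)$ in $\kappa(\nu')$.

\begin{lem}\label{lem-basis}
If $\nu$ is Abhyankar and nonsplit over $K$, then every finite dimensional $K$-subspace $U\subset K'$ has a valuation basis.
\end{lem}
\begin{proof}
We use induction on the rank of $\nu$, the case of rank $0$ being clear. Let $v$ be the coarsening of rank one, and let $\widehat K\subset\widehat{K'}$ be the completions for $v$. Let $K^\sharp$ be the algebraic closure of $K$ in $K'$.

Since $\nu|_K$ extends uniquely to $K^\sharp$, so does $v|_K$. Thus $K^\sharp\otimes_K\widehat K$ is a field and $K'\otimes_K\widehat K$ is a domain. As $v$ is Abhyankar, it is monomial in some transcendence basis of $K'/K$. This basis stays algebraically independent over $\widehat K$, and $K'\otimes_K\widehat K$ is algebraic over the polynomial ring it generates. Hence $K'\otimes_K\widehat K\to\widehat{K'}$ is injective.

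Choose smooth models on which $v|_K$ and $v$ are monomial in coordinates $x$ and $y$ with $\QQ$-independent weights, and each $x_i$ is a unit times a monomial in $y$. Choose compatible coefficient fields $\kappa\subset\kappa'$ in the complete local rings. The exponent vectors of the $x_i$ are independent. So after multiplying the $y_l$ by roots of principal units, we may assume $x_i=c_iy^{\gamma_i}$ with $c_i\in\kappa'$.

Now $\widehat K$ and $\widehat{K'}$ are the completions of $\kappa[x^{\pm1}]$ and $\kappa'[y^{\pm1}]$. The second ring is free over the first with an orthogonal basis. Gaussian elimination in these coordinates, with a pivot of least value at each step, gives a $v$-valuation basis of $U\otimes_K\widehat K$. By density we may take it in $U$.

Group this basis by the class of $v(f_i)$ modulo $v(K^\times)$, and rescale so that $v$ is constant on each group. Divide a group by one of its members. The residues are then independent over $\kappa(v|_K)$. By induction, their span has a valuation basis for the valuation induced by $\nu$ on $\kappa(v)$. Lifting these changes of basis to $K$ gives a $\nu$-valuation basis of $U$.
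\end{proof}

\subsection{Sequences of lc places}
Fix an invariant complement $\Gamma_0$, a cone $C$ of its lc places, and a sequence $v_j\in C$ with $A(v_j)=1$. Put $\tilde v_j=v_j+\xi_0$. Fix a nonprincipal ultrafilter on the indices; \emph{almost all $j$} refers to it. Then $\nu(f)=(\tilde v_j(f))_j$ is a valuation of $\kk(X)$ with values in the ultrapower of $\RR$.

Suppose that almost all $\tilde v_j$ are lc places of some pair. On any log resolution of it, almost all of them lie in the relative interior of one cone, and $\nu$ is monomial at the corresponding stratum. So $\nu$ is Abhyankar, and the centers of its nontrivial coarsenings are lc strata.

\begin{defn}
A homogeneous element $g$ is \emph{admissible} if there is an invariant complement $\Gamma\geq B+c\dv(g)$, with $c>0$, that has almost all $v_j$ as lc places.
\end{defn}

Let $F$ be a proper face of $\Omega$, cut out by a primitive $\ell\in N$ with $\ell\geq0$ on $\Omega$. Put $R_F=\bigoplus_{\alpha\in F}R_\alpha$ and $Z=\Spec R_F$. As $R$ is normal and $R_F$ is a ring of $\GG_m$-invariants, $\kk(Z)$ is algebraically closed in $\kk(X)$.

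\begin{prop}\label{prop-nonsplit}
If all homogeneous elements of $R_F$ are admissible, then the restriction of $\nu$ to $K'=\kk(X)^\TT$ is nonsplit over $K=\kk(Z)^\TT$.
\end{prop}
\begin{proof}
We may assume $F\neq\{0\}$. Let $P=\Proj R\to Z$ be formed with the grading by $\ell$, and restrict $\nu$ to $\kk(P)\supset K'$. The variety $P$ is the base of a Seifert $\GG_m$-bundle which is open in $X$. As in \cite[Proposition 2.6 and Lemma 2.7]{LW24}, $P$ is of Fano type over $Z$, and an invariant complement descends to an lc pair $(P,\Gamma_P)$ with $K_P+\Gamma_P\sim_\QQ0$. The lc places of this pair are the restrictions of those on $X$.

\emph{Step 1: a polynomial that detects splitting.}
Suppose that the condition fails for a coarsening $\nu'$. Then $\nu'$ is nontrivial. The values of $\nu$ are bounded sequences, and they are at least $1$ on $\fm\cap R_F$. So $\nu'$ is centered over the cone point of $Z$.

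The valuation ring of $\kappa(\nu'|_K)$ induced by $\nu$ has an integral closure in $\kappa(\nu'|_{K'})$ with at least two maximal ideals. Choose an element $\theta$ of it congruent to $0$ and to $1$ modulo two of them. Let $Q$ be the minimal polynomial of $\theta$ over $\kappa(\nu'|_K)$. Its coefficients are residues of elements $h_i\in K$ with $\nu(h_i)\geq0$, and its reduction at $\nu$ has the roots $0$ and $1$.

Since $\nu'$ is $\TT$-invariant, $\kappa(\nu'|_{\kk(Z)})$ is purely transcendental over $\kappa(\nu'|_K)$. So $Q$ remains irreducible over it.

Write $h_i=g_i/g_0$ with the $g_i\in R_F$ of one weight. As $g_0$ is admissible, Lemma \ref{lem-move} gives an invariant complement $\Gamma\geq B+c\dv(g)$, with $g$ general in the span of the $g_i$. Almost all $v_j$ are lc places of $\Gamma$, and
\begin{equation}\label{eq-free}
y(g)=y(g_0)=\min_iy(g_i)\quad\text{for every lc place $y$ of $\Gamma$.}
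\end{equation}

\emph{Step 2: a crepant log structure.}
Take a log resolution of $(P,\Gamma_P)$ and of the ideal $(g_i)$ such that $\theta$ lies in the function field of the center of $\nu'$. Contract, by an MMP over $P$, the exceptional divisors that are not lc places. We get a $\QQ$-factorial dlt model $(Y,\Gamma_Y)$, of Fano type over $Z$, which agrees with the resolution at the generic points of the lc centers.

Let $H_Y$ be the member defined by $g$ of the mobile part of the system spanned by the $g_i$. Then $\Gamma_Y\geq cH_Y$, and $H_Y$ contains no lc center. Run an $H_Y$-MMP over $Z$. Its steps are isomorphisms outside the base locus, so all these properties persist. We obtain a contraction
\[
\pi\colon Y\to Z',\qquad H_Y\sim_\QQ\pi^*H,
\]
with $H$ ample over $Z$. Here $Z'\to Z$ is birational, since $H_Y$ is trivial on the generic fiber.

All members of the mobile system are pullbacks from $Z'$. By \eqref{eq-free}, the member defined by $g_0$ contains no lc center. Hence the $h_i$ are regular on $Z'$ at the generic point of the image of each lc center.

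\emph{Step 3: two lc centers that cannot meet.}
Let $Y_0\subset Y$ be the center of $\nu'$. It is a projective lc center. Let $Y_0\to Z^\sharp\to\pi(Y_0)$ be the Stein factorization. By an lc center of $Z'$ or of $Z^\sharp$ we mean the image of an lc center of $Y$, contained in $Y_0$ in the second case. We use two theorems.
\begin{itemize}
\item Every component of the preimage in $Z^\sharp$ of an lc center of $Z'$ is an lc center \cite[Corollary 4.42]{Kol13}.
\item Any two lc centers of $Z^\sharp$ contain a common lc center. Indeed, $(K_Y+\Gamma_Y-cH_Y)|_{Y_0}$ is $\QQ$-linearly equivalent to the pullback of $-cH$. So $Z^\sharp$ is a quasi-log canonical Fano variety whose strata are its lc centers. By Ambro--Fujino vanishing, any union of strata is connected, and intersections of strata are unions of strata \cite{Amb03}, \cite[Theorems 6.3.5 and 6.3.11]{Fuj17}.
\end{itemize}
The element $\theta$ lies in $\kk(Z^\sharp)$, and $Q$ is its minimal polynomial over $\kk(\pi(Y_0))$. By Step 2 and normality, $\theta$ is regular at the generic point of every lc center of $Z^\sharp$.

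Let $z\in\pi(Y_0)$ be the center of $\nu$. It is the generic point of an lc center. The reduction of $Q$ at $z$ has the roots $0$ and $1$. By lying over, there are points $z_0,z_1\in Z^\sharp$ above $z$ with $\theta(z_0)=0$ and $\theta(z_1)=1$. Their closures are lc centers, so they contain a common one. At its generic point $\theta$ is regular and equals both $0$ and $1$, a contradiction.
\end{proof}

\begin{prop}\label{prop-bases}
Assume that all homogeneous elements of $R_F$ are admissible, and let $d\geq0$.
\begin{enumerate}
\item There are finitely many homogeneous $f_i\in R$ of $\ell$-degree $d$ such that, for almost all $j$, their initial forms span the part of $\ell$-degree $d$ of
\[
\gr_{v_j}R\otimes_{\gr_{v_j}R_F}\Frac(\gr_{v_j}R_F).
\]
\item There are finitely many homogeneous $x_k\in R_F$ such that two lc places of $\Gamma_0$ centered on $X$ which agree on the $x_k$ agree on $R_F$.
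\end{enumerate}
\end{prop}
\begin{proof}
The part of $R\otimes_{R_F}\kk(Z)$ of $\ell$-degree $d$ has finite dimension, say $\rho$. It splits by weights modulo the group generated by the weights of $R_F$. Each summand has a basis of homogeneous elements of one weight. Divide these by one of them, apply Lemma \ref{lem-basis} and Proposition \ref{prop-nonsplit} to their $K$-span, and clear denominators. We obtain homogeneous $f_1,\dots,f_\rho\in R$. By $\TT$-invariance they form a $\nu$-valuation basis over $\kk(Z)$.

By \cite[Theorem 1.1]{ADK13}, $X\to Z$ has a toroidal model $(Y,E)\to(Z',E')$ with both pairs log smooth, where $E$ contains the exceptional locus and the preimages of $\Gamma_0$ and the $\dv(f_i)$. The lc places of $\Gamma_0$ lie in $\QM(Y,E)$ and restrict to points of $\QM(Z',E')$.

Almost all $\tilde v_j$ are interior to one cone. For these $j$, and for $\nu$, all initial forms lie in the fraction field of the graded ring of the same stratum. The initial forms of the $f_i$ do not depend on $j$ and agree with those for $\nu$. The same holds for the subfield generated by the initial forms of $\kk(Z)$: it is generated by the function field of a stratum of $E'$ and the initial forms of the local equations of $E'$.

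Thus the initial forms of the $f_i$ are independent over $\Frac(\gr_{v_j}R_F)$. Independent initial forms lift to independent elements, so the space in (1) has dimension at most $\rho$. This proves (1).

A point of $\QM(Z',E')$ is determined by its values on finitely many rational functions, namely coordinates on finitely many affine charts and local equations of the strata. Write them as quotients of elements of $R_F$, and let the $x_k$ be the homogeneous components of these elements. Since lc places of $\Gamma_0$ are invariant, (2) follows.
\end{proof}

\section{Limits of minimizers}\label{sec-limit}

We keep the notation of Section \ref{sec-bases}, and assume that $v_j$ is a rational minimizer for $\xi_j$. It is special by Proposition \ref{prop-fixed}. Let $(X_j,B_j)$ be its degeneration and $\zeta_j$ its coweight. Bars denote initial forms.

Rescale $\xi_j$ so that $\hd(\xi_j)A(\xi_j)=n$, and put $\Phi_j=\hd(\xi_j)S(\cdot\,;\xi_j)$. Then $\Phi_j(\xi_j)=n$. By Lemmas \ref{lem-deg}(3) and \ref{lem-gain}, for every $\TT_{v_j}$-invariant valuation $y\geq0$ on $X_j$ and every homogeneous $g$ of weight $u\ne0$,
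\begin{equation}\label{eq-Xj}
A(y)\geq\Phi_j(y)\geq\frac{y(\bar g)}{\la\xi_j,u\ra},\qquad A(\zeta_j)=\Phi_j(\zeta_j).
\end{equation}

Fix homogeneous generators $z_i\in\fm$ of $R$, of weights $u_i$.

\begin{prop}\label{prop-step}
Let $F$ be a proper face such that all homogeneous elements of $R_F$ are admissible. Define $\varepsilon_j^{-1}=\min_{u_i\notin F}\la\xi_j,u_i\ra$. Let $g$ be homogeneous of weight $u\notin F$, with $\varepsilon_j\la\xi_j,u\ra$ bounded for almost all $j$. Then $g$ is admissible.
\end{prop}
\begin{proof}
Checking on the $u_i$, we see that $\ell$ is at most a fixed multiple of $\varepsilon_j\xi_j$ on $\Omega$. So there is a constant $\Lambda$ such that, for almost all $j$,
\begin{equation}\label{eq-scale}
\Phi_j(\ell)\leq\Lambda\varepsilon_jA(\ell),\qquad\varepsilon_j\la\xi_j,u\ra\leq\Lambda .
\end{equation}
Let $(U_j,\Delta_j)$ be the geometric generic fiber of $(X_j,B_j)\to Z_j=\Spec\gr_{v_j}R_F$. It is a log Fano cone for the grading by $\ell$, and $q(K_{U_j}+\Delta_j)\sim0$ with $q$ independent of $j$. Put $G=\dv(\bar g)$.

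\emph{Step 1: $\lct(U_j,\Delta_j;G)$ is bounded below independently of $j$.}
Fix a common multiple $e>A(\ell)$ of the positive numbers $\la\ell,u_i\ra$. Let $\fb$ be the ideal on $X_j$ generated by the $\bar z_i^{\,e/\la\ell,u_i\ra}$ with $v_j(z_i)=0$ and $u_i\notin F$. Enlarge $q$ so that $qA(\ell)/e$ is an integer, and take $\gamma$ from Lemma \ref{lem-gap}.

If $\Lambda\varepsilon_j\geq\gamma$, then \eqref{eq-Xj} bounds the threshold below by $\gamma/\Lambda^2$. So assume $\Lambda\varepsilon_j<\gamma$.

The ring $\gr_{v_j}R$ is generated by the $\bar z_i$ with $v_j(z_i)=0$ and finitely many elements of positive $\zeta_j$-degree. If $\fb=0$, then $k\zeta_j-\ell\geq0$ for $k\gg0$. Then \eqref{eq-Xj} gives $A(\ell)\leq\Phi_j(\ell)$, contrary to \eqref{eq-scale}. So $\fb\neq0$.

For an invariant valuation $y\geq0$ on $X_j$ and $\theta=y(\fb)/e$, we have $y-\theta\ell+k\zeta_j\geq0$ for $k\gg0$. Applying \eqref{eq-Xj} to this valuation gives $A(y)-\theta A(\ell)\geq\Phi_j(y)-\theta\Phi_j(\ell)$. Hence
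\[
A(y)\geq(1-\Lambda\varepsilon_j)\frac{A(\ell)}{e}\,y(\fb)+\frac{\varepsilon_j}{\Lambda}\,y(\bar g).
\]
Let $D$ be $A(\ell)/e$ times the divisor of a general linear combination of the generators of $\fb$. Using an equivariant log resolution, we conclude that
\begin{equation}\label{eq-lc}
\bigl(U_j,\ \Delta_j+(1-\Lambda\varepsilon_j)D+(\varepsilon_j/\Lambda)G\bigr)\quad\text{is lc.}
\end{equation}

Let $E$ compute $s=\lct(U_j,\Delta_j+(1-\gamma)D;G)$ at the vertex. By Lemma \ref{lem-gap}, $E$ is an lc place of an lc germ $(U_j,\Delta_j+D+\Theta')$. The valuation $\ell$ is centered at the vertex and has log discrepancy $0$ for $\Delta_j+D$. So $\Theta'=0$ there, and $A(E)=\ord_E(D)$. Now \eqref{eq-lc} gives $\ord_E(G)\leq\Lambda^2\ord_E(D)$, while $s\ord_E(G)=\gamma\ord_E(D)$. Thus $s\geq\gamma/\Lambda^2$, which proves the claim.

\emph{Step 2: an inequality relative to $Z$.}
By Step 1, $(U_j,\Delta_j+G/q')$ is klt for a fixed integer $q'$. Apply Theorem \ref{thm-comp} to it. We obtain a fixed $m$ and a function $\phi_j$ on $U_j$, of $\ell$-degree $d=mA(\ell)-\la\ell,u\ra$, such that $(U_j,\Delta_j+\frac1m\dv(\bar g\phi_j))$ is lc.

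Take $f_i$ as in Proposition \ref{prop-bases}(1). For almost all $j$, $\phi_j$ lies in the span of the $\bar f_i$. So $(X_j,B_j+(\bar g\bar f_i)_i^{1/m})$ is lc at the generic point $\mathfrak p$ of the $\ell$-fixed locus $Z_j\subset X_j$.

We claim that, for these $j$, every invariant quasi-monomial valuation $y$ of $\kk(X)$ with $y=v_j$ on $R_F$ satisfies
\begin{equation}\label{eq-rel}
m\,(A(y)-A(v_j))\geq y(g)-v_j(g)+\min_i\,(y(f_i)-v_j(f_i)).
\end{equation}
Rescale $y$ and $v_j$ so that $v_j$ is integer valued, and let $(\cX,\cB)$ be its test configuration. Let $\fa$ be the ideal generated by the $t^{-v_j(gf_i)}gf_i$. By inversion of adjunction \cite{Kaw07}, $(\cX,\cB+X_j+\fa^{1/m})$ is lc at $\mathfrak p$. Since $y=v_j$ on $R_F$, the Gauss extension of $y+k\ell$ is centered at $\mathfrak p$ for $k\gg0$. By \eqref{eq-gauss}, the nonnegativity of its log discrepancy is \eqref{eq-rel}, once $kmA(\ell)$ is cancelled from both sides.

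\emph{Step 3: a complement independent of $j$.}
Take $x_k$ as in Proposition \ref{prop-bases}(2). Their product is admissible. Averaging the resulting complement with $\Gamma_0$, we get an invariant complement
\[
\Gamma=B+\tfrac1{m'}\dv\bigl(f\textstyle\prod_kx_k\bigr),\qquad f\in R,
\]
whose lc places include almost all $v_j$ and are lc places of $\Gamma_0$.

Let $\Sigma$ be the set of nonconstant elements among $f$, $g$, the $x_k$ and the $f_i$. Fix a log resolution of $B$ and the $\dv(\sigma)$, $\sigma\in\Sigma$. Almost all $\tilde v_j$ are interior to one of its cones, say $C'$. Choose one such $w=\tilde v_j$ for which \eqref{eq-rel} holds.

Let $y\in\Val$ satisfy $y(\sigma)\geq w(\sigma)$ for all $\sigma\in\Sigma$. Then
\[
m'A(y)\geq y(f)+\sum_ky(x_k)\geq w(f)+\sum_kw(x_k)=m'A(w).
\]
If equality holds, then $y$ is an lc place of $\Gamma$ and agrees with $w$ on the $x_k$, hence on $R_F$. In that case \eqref{eq-rel}, applied to $y-\xi_0$, gives $y(g)=w(g)$.

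Put $\mathfrak c=(\sigma^{b/w(\sigma)})_{\sigma\in\Sigma}$ for a divisible integer $b$. Apply the last paragraph to the finitely many divisors on an equivariant log resolution of $\mathfrak c$ and $g$. It follows that for small $s>0$ the pair
\[
(X,\ B+s\dv(g)+\mathfrak c^{\,c}),\qquad c=(A(w)-s\,w(g))/b,
\]
is lc, with $w$ as an lc place.

Multiplying $s$ and $c$ by $\tau<1$ makes this pair klt. By the summation formula \cite{Tak06, JM08}, the multiplier ideal of $(\sum\mathfrak c_i)^{\lambda}$ with respect to a pair is the sum of those of $\prod\mathfrak c_i^{\lambda_i}$ over $\sum\lambda_i=\lambda$. One of these summands is therefore trivial at $o$. Letting $\tau\to1$, we find $\lambda_\sigma\geq0$ with sum $c$ such that
\[
B+s\dv(g)+\sum_\sigma\lambda_\sigma\frac{b}{w(\sigma)}\dv(\sigma)
\]
is lc at $o$, and so everywhere by invariance. It has $w$ as an lc place.

These two conditions define a rational polytope of coefficients. So we may take the coefficients rational, keeping that of $\dv(g)$ positive. The log discrepancy of this invariant complement is linear and nonnegative on $C'$, and it vanishes at the interior point $w$. It therefore vanishes on $C'$, and $g$ is admissible.
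\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
For a positive sequence $\varepsilon=(\varepsilon_j)$, let $F(\varepsilon)$ be the set of $u\in\Omega$ such that $\varepsilon_j\la\xi_j,u\ra$ is bounded for almost all $j$. It is a face of $\Omega$. The face $\{0\}$ has this form, and constants are admissible.

Suppose that $F=F(\varepsilon^\circ)$ is proper and that all homogeneous elements of $R_F$ are admissible. Define $\varepsilon$ as in Proposition \ref{prop-step}. Then $\varepsilon_j\leq\varepsilon_j^\circ$ for almost all $j$, and some $u_i\notin F$ lies in $F(\varepsilon)$. So $F(\varepsilon)\supsetneq F$. By Proposition \ref{prop-step}, all homogeneous elements of $R_{F(\varepsilon)}$ are admissible.

After finitely many steps we reach $\Omega$. A complement that has almost all $v_j$ as lc places also has $v$ as an lc place, by continuity. Hence $v$ is special by Lemma \ref{lem-crit}.
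\end{proof}

\section{A finite set of special test configurations}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-delta}]
We use induction on $\dim X-\dim\TT$. Enumerate the rational special points of the cones $C_i$ of Lemma \ref{lem-cones} as $y_1,y_2,\dots$. Suppose that no finite subset contains a minimizer for every Reeb field. Choose $\xi_j$ for which none of $y_1,\dots,y_j$ is a minimizer.

By Proposition \ref{prop-fixed}, after passing to a subsequence, there are rational minimizers $v_j$ for $\xi_j$ in one cone $C$, with $A(v_j)=1$ and $v_j\to v$. By Theorem \ref{thm-limit}, $v$ is special. We show that $v$ is a minimizer for infinitely many $\xi_j$. By Lemma \ref{lem-hull}, the same then holds for a single $y_k$, which is a contradiction.

Write $\delta_j=\hd(\xi_j)$, $\delta_j'=\hd_v(\xi_j)$ and $b_j=1-\delta_jS(v;\xi_j)\geq0$. Comparing coordinates in $C$, choose $0<\theta_j<1$ with $\theta_j\to1$ and $v_j\geq\theta_jv$, for large $j$. Lemma \ref{lem-deg}(1) gives
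\begin{equation}\label{eq-down}
\frac{\delta_j}{\delta_j'}-1\geq\frac{\theta_j}{1-\theta_j}\,b_j .
\end{equation}
If $v$ is toric, then $\delta_j'=\delta_j$, and so $b_j=0$. This includes the base case $\dim\TT=\dim X$.

Otherwise the induction hypothesis applies to $(X_v,B_v,\TT_v)$. So one special valuation $w$ on $X_v$, with $A(w)=1$, is a minimizer for infinitely many $\xi_j$. Take $\tau$ and $v_\tau$ from Lemma \ref{lem-deg}(2); they do not depend on $j$. For these $j$, the inequality $A(v_\tau)\geq\delta_jS(v_\tau;\xi_j)$ and \eqref{eq-down} give
\[
b_j\geq\tau\Bigl(\frac{\delta_j}{\delta_j'}-1\Bigr)\geq\frac{\tau\theta_j}{1-\theta_j}\,b_j .
\]
As $\theta_j\to1$, we get $b_j=0$ for all large such $j$. This proves the formula.

Finally, let $v$ be special and integer valued. Then $S(v;\xi)=-\frac{A(\xi)}{n}\,\partial_{\zeta_v}\log\vol_{X_v}(\xi)$. The volume is the leading Laurent coefficient of the multigraded Hilbert series of $X_v$, so it is a rational function with rational coefficients \cite{CS18}. The last assertion follows.
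\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Scale the $v_k$ of Theorem \ref{thm-delta} to be integer valued, and let $\cX_k$ be their special test configurations.

Let $\cX$ be a normal test configuration with norm $\chi$ and Fubini--Study function $\varphi$. By definition, $v+\varphi(v)\xi$ is the least twist of $v$ in the direction $\xi$ that dominates $\chi$. Hence $L^{\na}(\varphi)=L(\chi)$. We also have $E^{\na}(\varphi)=S(\chi;\xi)$. For rational $\xi$ this follows from \cite[Lemma 5.2]{LW24} and \cite{BHJ17}, and both sides are continuous in $\xi$ \cite[Theorem 5.6]{LW24}. By \cite[Corollary 5.12]{LW24},
\[
L(\chi)-S(\chi;\xi)=D^{\na}(\cX;\xi)\leq M^{\na}(\cX;\xi)\leq\fut(\cX;\xi),
\]
with equalities if $\cX$ is special. This gives (3)$\Rightarrow$(2)$\Rightarrow$(1)$\Rightarrow$(4).

Assume (4). Since $v_k\geq0$, we have $\|\cX_k\|_\xi\leq S(v_k;\xi)$. So
\[
A(v_k)-S(v_k;\xi)\geq\fut(\cX_k;\xi)\geq(t-1)S(v_k;\xi).
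\]
Theorem \ref{thm-delta} now gives (5).

Assume (5), and let $\lambda$ be the infimum in the definition of $\|\cX\|_\xi$. Then $\chi'=\chi-\lambda\xi\geq0$ and $S(\chi';\xi)=\|\cX\|_\xi$. By \eqref{eq-delta},
\[
D^{\na}(\cX;\xi)=L(\chi')-S(\chi';\xi)\geq(t-1)\|\cX\|_\xi ,
\]
which is (3).
\end{proof}

\begin{remark}
In (1) and (2) one may replace $\|\cX\|_\xi$ by $(I^{\na}-J^{\na})(\varphi)=E^{\na}(\varphi)-A(\xi)\int\varphi\,\mathrm{MA}(\varphi)$. This quantity is at most $\|\cX\|_\xi$, since $\varphi\geq\lambda$ on the non-Archimedean link. So the new conditions imply the old ones.

Conversely, assume (5). Each point $v$ in the support of $\mathrm{MA}(\varphi)$ satisfies $v+\varphi(v)\xi\geq\chi$. Hence $A(v)\geq tS(v;\xi)\geq t\,(E^{\na}(\varphi)-A(\xi)\varphi(v))$. Integrating gives $M^{\na}\geq(t-1)(I^{\na}-J^{\na})$.
\end{remark}

\end{document}
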